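\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Higgs--confinement continuity in lattice gauge theories\\ with massless particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Osterwalder--Seiler and Fradkin--Shenker, the Higgs and confinement regimes of a lattice gauge theory with a fundamental Higgs field are analytically connected. The theorem only applies to massive theories, and it has been disputed whether its conclusion survives when a massless particle is present. In this paper, we prove that it does in two models. The first is a superfluid with spontaneously broken baryon number. It includes a scalar model of colour-flavour locking, and an abelian model for which Cherman, Jacobson, Sen and Yaffe predicted an unavoidable phase transition. The second is the $SU(2)\times U(1)$ electroweak model, at any Weinberg angle. In both cases, the pressure is analytic on a convex set which contains both regimes and on which the theory stays massless. The main tool is a criterion for the non-vanishing of complex Gaussian integrals, which we prove using the Schwarz--Pick lemma.
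\end{abstract}

\section{Introduction}

A lattice Higgs model consists of a gauge field on the edges of a lattice and a scalar field on its vertices. It has an inverse gauge coupling $\beta$ and a hopping parameter $\kappa$. When both are small, the model describes confined heavy quarks, and when both are large, it describes the Higgs mechanism. Osterwalder and Seiler~\cite{os} and Fradkin and Shenker~\cite{fs79} showed that if the scalar field breaks the gauge group completely, then these regimes can be joined by a path along which the pressure is analytic. This is known as \emph{Higgs--confinement continuity}. The proof is a cluster expansion, which also gives exponential decay of correlations. It therefore cannot cover a theory with a massless particle. However, two of the best known uses of continuity in physics concern such theories.

The first is dense matter. Nuclear matter and colour-flavour locked quark matter are both superfluids, with a Goldstone boson for baryon number, and Sch\"afer and Wilczek~\cite{sw} conjectured that they are smoothly connected. Cherman, Jacobson, Sen and Yaffe~\cite{cjsy20}, following~\cite{csy}, came to the opposite conclusion. They studied the holonomy around a vortex in a model with scalar quarks, and argued that the confining and Higgs superfluids are separated by a phase transition which no change of parameters respecting the symmetries can remove. Arguments for continuity were given in~\cite{ht,hayashi}. In~\cite{cjsy24}, the existence of a bulk transition is described as plausible and left as an open problem.

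The second is the electroweak theory, where the photon is massless in the Higgs regime and the hypercharge boson is massless in the confinement regime. Here continuity is expected, and is supported by the simulations in~\cite{klrs}. On the other hand, Laine and Shaposhnikov~\cite{ls} found a non-local Green's function which distinguishes the two regimes to all orders of perturbation theory, precisely because of the massless boson.

Our main results establish continuity for a lattice model of each kind.

\subsection{Preliminary notation}

Throughout, the dimension is $m\geq 3$, and $\Lambda_L=[-L,L]^m\cap\Z^m$ with $L\ge1$. All edges $e=(x,y)$ and plaquettes $p$ are positively oriented. We let $\Omega^k$ be the space of real functions on the $k$-cells of $\Lambda_L$, with inner product $(\cdot,\cdot)$, Euclidean norm $|\cdot|$ and $\ell^1$-norm $\|\cdot\|_1$. We write $d$ for the exterior derivative and $\delta$ for its adjoint.

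If $(U_e)$ are unitary $N\times N$ matrices, then $U_p$ is their ordered product around $p$, with inverses for the edges which are traversed backwards. We write $\tau(U)=N^{-1}\real\tr U$. Integrals over compact groups are with respect to normalized Haar measure. The letter $C$ denotes constants which depend only on $m$ and the gauge group, and which may change from line to line.

\subsection{The superfluid model}

Let $N\geq2$ and $\omega=e^{2\pi i/N}$. Let the gauge group $H$ be a closed subgroup of $SU(N)$ which contains the scalar matrix $\omega$ and is invariant under complex conjugation. The gauge field $(U_e)$ takes values in $H$, and the scalar field $(\Phi_x)$ takes values in $G=U(1)\cdot H\subset U(N)$. For $M\in G$, define
\begin{equation}\label{eq:h}
 h(M)=\sum_{v\in\R\colon e^{iv}=\det M}\exp\Bigl(-\frac{Kv^2}{2}+\kappa\,\tau\bigl(e^{-iv/N}M\bigr)\Bigr).
\end{equation}
Each matrix $e^{-iv/N}M$ in this sum belongs to $H$. The hopping weight $h$ thus has a Villain term with stiffness $K$ for the determinant, and the usual term with parameter $\kappa$ for the rest of $M$. The partition function is
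\begin{equation*}
 Z^{\mathrm{sf}}_L(\beta,\kappa,K)=\int\prod_p e^{\beta\tau(U_p)}\prod_{e=(x,y)}h\bigl(\Phi_x^{-1}U_e\Phi_y\bigr)\,dU\,d\Phi .
\end{equation*}
The gauge-invariant field $\det\Phi_x$ is the \emph{baryon field}, and the global rotations $\Phi\mapsto e^{i\vartheta}\Phi$ form the \emph{baryon number symmetry}. We break this symmetry at the boundary only. At boundary vertices we require $\det\Phi_x=1$, and on edges contained in the boundary we keep only the term $v=0$ in~\eqref{eq:h}. Expectations are denoted by $\langle\cdot\rangle_L$.

There are two main examples. For $H=SU(3)$ and $m=4$, the matrix $\Phi$ represents the diquark condensate, and we obtain a scalar model of colour-flavour locking as in~\cite{hayashi}. For $m=3$ and $H\cong U(1)$ the diagonal subgroup of $SU(2)$, we have $\Phi=\mathrm{diag}(\phi_+,\phi_-)$, where $\phi_\pm$ has charge $\pm1$. This is a lattice version of the model in~\cite{cjsy20}, with the neutral scalar locked to $\phi_+\phi_-$. Like that model, it has monopoles, vortices, a baryon number symmetry, charge conjugation, and a flavour symmetry exchanging $\phi_+$ and $\phi_-$.

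\subsection{The electroweak model}

Now let $U_e$ and $\Phi_x$ take values in $SU(2)$, let $\alpha\in\Omega^1$ be the hypercharge field, and let $\sigma=\mathrm{diag}(1,-1)$. We use free boundary conditions and define
\begin{equation*}
 Z^{\mathrm{ew}}_L(\beta,\kappa,\beta')=\int\exp\Bigl(\beta\sum_p\tau(U_p)+\kappa\sum_{e=(x,y)}\tau\bigl(\Phi_x^{-1}U_e\Phi_ye^{-i\alpha_e\sigma}\bigr)-\frac{\beta'}{2}|d\alpha|^2\Bigr)\,dU\,d\Phi\,d\alpha .
\end{equation*}
Here $\alpha$ is set to zero on a spanning tree and is integrated with Lebesgue measure on the other edges. By gauge invariance, the choice of tree does not matter. This is the action of~\cite{klrs} with a Higgs field of fixed length and a non-compact hypercharge field. The Weinberg angle is given by $\tan^2\theta_W=\beta/\beta'$.

We extend the field strength $F=d\alpha$ by zero outside $\Lambda_L$, and define its averaged two-point function by
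\[
 \mathcal G_L(p,p')=|\Lambda_L|^{-1}\sum_{y\in\Z^m}\bigl\langle F(p+y)F(p'+y)\bigr\rangle_L .
\]
We let $\mathcal P$ be the orthogonal projection, in the space of square-summable 2-forms on $\Z^m$, onto the closure of the exact forms. This is the two-point function of the free Maxwell field.

\subsection{Main results}

For $c>0$, consider the convex set
\[
 \mathcal D_c=\bigl\{(\beta,\kappa)\in[0,\infty)^2\colon\beta^2\leq c(1+\kappa)\bigr\}.
\]
It contains the confinement regime, where $\beta$ and $\kappa$ are small. It also contains the Higgs regime, where $\beta$ is arbitrarily large and $\kappa\geq\beta^2/c$. We say that a model has \emph{no phase transition} on a set $\mathcal R$ of real parameters if every point of $\mathcal R$ has a complex neighbourhood, independent of $L$, on which $Z_L$ has no zeros and $|\Lambda_L|^{-1}\log Z_L$ converges to a holomorphic function. In particular, the pressure is then real analytic on $\mathcal R$.

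Our first result concerns the superfluid.

\begin{theorem}\label{thm:sf}
There are $c>0$ and $K_0<\infty$, depending only on $m$ and $H$, such that the following hold on the set $\mathcal R=\mathcal D_c\times[K_0,\infty)$.
\begin{enumerate}
\item The superfluid model has no phase transition on $\mathcal R$.
\item Baryon number is spontaneously broken on $\mathcal R$. More precisely, $\langle\det\Phi_y\rangle_L\geq e^{-C/K}$ for all $L$ and all $y\in\Lambda_L$.
\end{enumerate}
\end{theorem}

At $\kappa=0$ the gauge field decouples from $\Phi$, and for small $\beta$ its Wilson loops have an area law~\cite{os}. Theorem~\ref{thm:sf} joins this confining superfluid to the Higgs superfluid by a line segment on which the pressure is analytic and the baryon field remains ordered. For $H=SU(3)$, this proves the Sch\"afer--Wilczek scenario for scalar quarks. For $H=U(1)$, it shows that the bulk transition predicted in~\cite{cjsy20} can be avoided without changing the symmetries of the model.

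Our second result is the corresponding statement for the electroweak model.

\begin{theorem}\label{thm:ew}
There is $c=c(m)>0$, and for every $M<\infty$ there is $\beta'_0=\beta_0'(m,M)<\infty$, such that the following hold on the convex set
\[
 \mathcal R=\bigl\{(\beta,\kappa,\beta')\colon(\beta,\kappa)\in\mathcal D_c,\ \beta'\geq\beta'_0,\ \beta\leq M\beta'\bigr\}.
\]
\begin{enumerate}
\item The electroweak model has no phase transition on $\mathcal R$.
\item The photon is massless on $\mathcal R$. More precisely, every subsequential limit $\mathcal G$ of $\mathcal G_L$ satisfies
\begin{equation}\label{eq:photon}
 \frac{1}{(M+2)\beta'}\,\mathcal P\leq\mathcal G\leq\frac{2}{\beta'}\,\mathcal P,
\end{equation}
and $\sum_{p'}|\mathcal G(p,p')|=\infty$ for every plaquette $p$.
\end{enumerate}
\end{theorem}

Since $M$ is arbitrary, Theorem~\ref{thm:ew} reaches the weakly coupled Higgs regime at every Weinberg angle in $(0,\pi/2)$.

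\begin{remark}
As in~\cite{os,fs79}, our confinement regime is the strongly coupled one. The models contain no fermions, so Theorem~\ref{thm:sf} does not decide the conjecture of~\cite{sw} for QCD itself. The proofs use the Villain form of the first term in~\eqref{eq:h} and the non-compact form of the hypercharge action. We make no claim about the non-local order parameters of~\cite{cjsy20,cjsy24,ls}, which may be singular at points where the pressure is analytic.
\end{remark}

\subsection{Relation to other work}

The proofs of continuity that we are aware of~\cite{os,fs79,seiler} all concern massive theories. For superfluids, Hayashi~\cite{hayashi} computed the vortex holonomy in the strong coupling and deep Higgs limits of models close to ours, and found that it can be continuous. That analysis does not treat the pressure, and it is contested in~\cite{cjsy24}. For the electroweak model with compact hypercharge, Shrock~\cite{shrock} used series expansions and simulations to find a disordered phase which is separated from the phase with a massless photon. In our model, the photon is massless at both ends of the path.

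In both proofs, we first expand the massive fields as in~\cite{os}. For the vortices, we use the extraction of self-energy and the sine-Gordon transformation of Fr\"ohlich and Spencer~\cite{fs82}, followed by a cluster expansion as in~\cite{bchmr,dw}. The use of Jensen's inequality in Theorem~\ref{thm:sf}(ii) goes back to~\cite{fs82,kk}. The lower bound in~\eqref{eq:photon} is proved by the standard argument for absence of screening, see~\cite{fs81,bs}.

What remains after these steps is a complex perturbation of a Gaussian field whose covariance decays like $|x|^{-m}$, and hence is not summable. Such problems have been treated by renormalization group methods, for the dipole gas in~\cite{gk,by,dimock} and for infrared QED in~\cite{dh}. We instead give a direct argument, which uses only that the covariance is a bounded operator and that the perturbation is even. It inserts one factor at a time, as is common in proofs of zero-freeness (see, e.g.,~\cite{barvinok}), and it preserves non-vanishing under linear operations in the spirit of Lieb and Sokal~\cite{liebsokal}.

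\subsection{Structure of paper}

Section~\ref{sec:prelim} collects some standard tools. Section~\ref{sec:gauss} contains the criterion for Gaussian integrals and its application to polymer models. In Section~\ref{sec:sf} we prove Theorem~\ref{thm:sf}, and in Section~\ref{sec:ew} we prove Theorem~\ref{thm:ew}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete exterior calculus}

Two plaquettes are \emph{adjacent} if their $\ell^\infty$-distance is at most one, and connected sets of plaquettes are defined accordingly. At most $C^n$ connected sets of $n$ plaquettes contain a given plaquette. We let $\Omega^k_0\subset\Omega^k$ consist of the forms which vanish on all cells contained in the boundary of $[-L,L]^m$.

\begin{lemma}\label{lem:fill}
There is $C_0=C_0(m)$ such that the following hold for every connected set $X$ of plaquettes. All forms in this lemma are integer valued.
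\begin{enumerate}
\item If $j\in\Omega^1$ is supported on the edges of $X$ and $\delta j=0$, then $j=\delta n$ for some $n\in\Omega^2$ which is supported within distance $C_0|X|$ of $X$ and has $\|n\|_1\leq C_0|X|\|j\|_1$.
\item If $q\in\Omega^2_0$ is supported on $X$ and $dq=0$, then $q=dn$ for some $n\in\Omega^1_0$ which is supported within distance $C_0|X|$ of $X$ and has $\|n\|_1\leq C_0|X|\|q\|_1$.
\item If $k\in\Omega_0^1$ and $dk=0$, then $k=d\lambda$ for a unique $\lambda\in\Omega^0_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an integer cycle of positive dimension in a box with sides at most $r$. Collapse the box to a corner, one coordinate at a time. In each step, every cell sweeps out at most $r$ cells, and the $\ell^1$-norm of the cycle does not increase. The swept cells form a chain in the box which is bounded by the cycle and has at most $mr$ times its norm. This gives (i). For (ii) and (iii), identify $\Omega_0^k$ with the $(m-k)$-chains of the dual box, whose vertices are the centres of the $m$-cells of $\Lambda_L$. Then $d$ becomes the boundary operator, and the same argument applies since $m-2\geq1$.
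\end{proof}

\subsection{The cluster expansion}

We use the Koteck\'y--Preiss theorem in the following form, see~\cite[Theorem 5.4]{fv} and, for countable sets of polymers,~\cite[Theorem 1]{ueltschi}.

\begin{proposition}\label{prop:kp}
Let $\Gamma$ be a countable set with a symmetric and reflexive relation $\sim$. Let $w_\gamma\in\mathbb C$ and $a_\gamma>0$ satisfy $\sum_\gamma|w_\gamma|e^{a_\gamma}<\infty$ and $\sum_{\gamma'\sim\gamma}|w_{\gamma'}|e^{a_{\gamma'}}\leq a_\gamma$ for all $\gamma$. Then the sum of $\prod_{\gamma\in S}w_\gamma$ over all finite sets $S$ of pairwise unrelated elements equals
\[
 \exp\Bigl(\sum_{\mathcal C}\varphi(\mathcal C)\prod_{\gamma\in\mathcal C}w_\gamma\Bigr),
 \qquad\text{and}\qquad
 \sum_{\mathcal C\ni\gamma}|\varphi(\mathcal C)|\prod_{\gamma'\in\mathcal C}|w_{\gamma'}|\leq|w_\gamma|e^{a_\gamma}.
\]
Here $\mathcal C$ ranges over clusters, that is, finite sequences in $\Gamma$ which are connected under $\sim$. The Ursell function $\varphi$ is real and depends only on the relation $\sim$.
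\end{proposition}

\subsection{The measure on the edges}

Let $H$ be a closed subgroup of $SU(N)$, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. For $\kappa\ge0$, let $\nu_\kappa$ be the product over all edges of the probability measures on $H$ proportional to $e^{\kappa\tau(W_e)}dW_e$. Put $D_p(W)=\sum_{e\in\partial p}\|W_e-1\|$. The next lemma is the estimate behind the expansion in~\cite{os}, and explains the shape of $\mathcal D_c$.

\begin{lemma}\label{lem:edge}
For all $C_1,\eta>0$ there is $c\in(0,1)$ such that for all $(\beta,\kappa)\in\mathcal D_c$ and all sets $X$ of plaquettes,
\[
 \int\prod_{p\in X}\bigl(e^{C_1(\beta D_p+c)}-1\bigr)\,d\nu_\kappa\leq\eta^{|X|}.
\]
\end{lemma}

\begin{proof}
We have $1-\tau(W)=\|W-1\|^2/2N$. For $r\leq1$, the Haar measure of $\{\|W-1\|\leq r\}$ is comparable to $r^{\dim H}$. Hence $\int e^{-s\|W-1\|^2}dW$ is comparable to $(1+s)^{-\dim H/2}$ for $s\geq0$. It follows that $\sqrt{1+\kappa}\,\|W_e-1\|$ has Gaussian tails under $\nu_\kappa$, uniformly in $\kappa$. For each fixed $r<\infty$, the $L^r(\nu_\kappa)$-norm of each factor therefore tends to zero as $c\to0$, uniformly on $\mathcal D_c$. Now colour the plaquettes with $r=r(m)$ colours so that plaquettes of the same colour share no edge. Apply H\"older's inequality over the colours, and independence within each colour.
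\end{proof}

We also fix, for each edge, one plaquette containing it, and let $E_p$ be the set of edges assigned to $p$.

\subsection{From zeros to analyticity}

\begin{lemma}\label{lem:vitali}
Let $Z_L$ be holomorphic and without zeros on a polydisc with a real centre, and let $|Z_L|^{1/|\Lambda_L|}$ be bounded there, uniformly in $L$. Assume that at all real points of the polydisc, $Z_L>0$ and $|\Lambda_L|^{-1}\log Z_L$ has a finite limit. Then $|\Lambda_L|^{-1}\log Z_L$ converges on the polydisc to a holomorphic function.
\end{lemma}

\begin{proof}
The holomorphic functions $Z_L^{1/|\Lambda_L|}$ are uniformly bounded and converge at the real points. By Vitali's theorem they converge locally uniformly, and by Hurwitz's theorem the limit has no zeros.
\end{proof}

\section{Gaussian integrals without zeros}\label{sec:gauss}

In this section, we show that a Gaussian integral does not vanish when it is perturbed by a dilute and even gas of polymers. The idea is to prove non-vanishing for a whole half-space of complex Gaussian weights at once. Each new factor is written as a superposition of Gaussians, and inserting it uses up a small part of the half-space.

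\subsection{Tame weights}

Let $E$ be a finite-dimensional Euclidean space. For real quadratic forms on $E$, we write $A>B$ if $A-B$ is positive definite. If $Q>0$ and $\ell$ is a real linear functional, we put $\|\ell\|_Q^2=\sup_{x\ne0}\ell(x)^2/Q(x)$. For a complex quadratic form $A$ with $\real A>0$, we write
\[
 I_A(W)=\int_Ee^{-A(x)/2}\,W(x)\,dx .
\]

\begin{definition}
Let $B\geq0$ be a real quadratic form. A bounded continuous function $W\colon E\to\mathbb C$ is \emph{$B$-tame} if for all $A$ with $\real A>B$ and all real linear functionals $\ell$,
\begin{equation}\label{eq:tame}
 I_A(W)\neq0\qquad\text{and}\qquad\Bigl|\frac{I_A(\ell^2W)}{I_A(W)}\Bigr|\leq\|\ell\|^2_{\real A-B}.
\end{equation}
\end{definition}

A $B$-tame function is clearly $B'$-tame for every $B'\geq B$.

\begin{lemma}\label{lem:basic}
The constant function $1$ is $0$-tame. Further, if $B$-tame functions $W_k$ are uniformly bounded and converge pointwise to a continuous function $W$ with $W(0)\neq0$, then $W$ is $B$-tame.
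\end{lemma}

\begin{proof}
Choose real coordinates in which $A(x)=\sum_k(1+i\mu_k)x_k^2$ with $\mu_k\in\R$. Then $I_A(1)\ne0$, and the ratio in~\eqref{eq:tame} is $\sum_k\ell_k^2/(1+i\mu_k)$. This proves the first claim.

For the second, $I_A(W_k)\to I_A(W)$ locally uniformly on the convex domain $\{\real A>B\}$. The limit is not identically zero, since $I_A(W)/I_A(1)\to W(0)$ when $A=\lambda|x|^2$ and $\lambda\to\infty$. By Hurwitz's theorem it has no zeros, and the inequality in~\eqref{eq:tame} passes to the limit.
\end{proof}

\subsection{Superpositions of Gaussians}

For $t>0$ and a function $R$ on $[0,\infty)$, define
\[
 [R]_t=\inf\Bigl\{\int_\R\Bigl(1+\frac{|s|}{t}\Bigr)^3|f(s)|\,ds\colon R(u)=\int_\R f(s)\,e^{(t/2+is)u}\,ds\text{ for all }u\geq0\Bigr\}.
\]
We will need the two functions
\[
 \mathsf c(u)=\cos\sqrt{2u}\qquad\text{and}\qquad R_{a,g}(u)=\exp\bigl(-ag^{-2}(1-\mathsf c(g^2u))\bigr)-e^{-au}.
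\]

\begin{lemma}\label{lem:super}
For $0<t\leq1$ we have $[\mathsf c]_t\leq Ct^{-4}$. For each $M<\infty$, we have $\sup_{0\leq a\leq M}[R_{a,g}]_{1/4}\to0$ as $g\to0$.
\end{lemma}

\begin{proof}
Let $R$ be smooth on $[-1,\infty)$, and let $\chi$ be a fixed smooth function which vanishes on $(-\infty,-1]$ and equals one on $[0,\infty)$. Apply Fourier inversion to $\chi(u)e^{-tu/2}R(u)$. The Cauchy--Schwarz inequality and Plancherel's theorem give, for $t\leq1$,
\begin{equation}\label{eq:sobolev}
 [R]_t\leq Ct^{-3}\max_{0\le k\leq4}\bigl\|e^{-tu/2}R^{(k)}\bigr\|_{L^2(-1,\infty)}.
\end{equation}
The function $\mathsf c$ is entire. Since $d/du=y^{-1}d/dy$ for $y=\sqrt{2u}$, each of its derivatives is bounded on $[-1,\infty)$. Hence $[\mathsf c]_t\leq Ct^{-7/2}$.

Next, let $\psi_g(u)=g^{-2}(1-\mathsf c(g^2u))$ with $g\leq1$. On $[-1,\infty)$, the function $\psi_g$ is bounded from below and each of its derivatives is bounded, uniformly in $g$. Moreover, $\psi_g(u)\to u$ locally uniformly together with all derivatives as $g\to0$. Thus the first four derivatives of $R_{a,g}$, and $R_{a,g}$ itself, are uniformly bounded and tend to zero locally uniformly, in both cases uniformly in $a\in[0,M]$. The second claim now follows from~\eqref{eq:sobolev}.
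\end{proof}

\subsection{Inserting one factor}

The following lemma is the key step. Note that the bound~\eqref{eq:tame} is reproduced with no loss other than the change in $B$.

\begin{lemma}\label{lem:step}
Let $W$ be $B$-tame and let $B'\geq0$. Let
\[
 P=e^{-a\ell_0^2/2}+\sum_{k\geq1}R_k(\ell_k^2/2)
\]
be bounded and continuous, where $a\geq0$, and where the real linear functionals $\ell_k$ and numbers $t_k>0$ satisfy $t_k\ell_k^2\leq B'$ for all $k\geq0$. If
\begin{equation}\label{eq:small}
 (1+a/t_0)^{3/2}\sum_{k\geq1}[R_k]_{t_k}<\tfrac16,
\end{equation}
then $PW$ is $(B+B')$-tame.
\end{lemma}

\begin{proof}
Fix $A$ with $Q:=\real A-B-B'>0$, a real linear functional $\lambda$, and $w\in\mathbb C$ with $|w|>\|\lambda\|_Q^2$. Let $\widetilde W$ be either of the functions $W$ and $(1-\lambda^2/w)W$. It suffices to prove that
\begin{equation}\label{eq:goal}
 I_A(P\widetilde W)\neq0 .
\end{equation}
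Indeed, this says that $I_A(PW)\neq0$, and that $I_A(\lambda^2PW)/I_A(PW)$ takes no value of modulus greater than $\|\lambda\|_Q^2$.

Let $t>0$ and $\ell$ satisfy $t\ell^2\leq B'$. For $z$ in the half-plane $\{\real z>-t\}$, put $A_z=A+z\ell^2$. Then
\begin{equation}\label{eq:Az}
 \real A_z-B\geq Q+(t+\real z)\,\ell^2 .
\end{equation}
Since $W$ is $B$-tame, the holomorphic function $z\mapsto I_{A_z}(W)$ has no zeros, and by~\eqref{eq:tame} and~\eqref{eq:Az},
\[
 \bigl|\partial_z\log I_{A_z}(W)\bigr|=\frac12\Bigl|\frac{I_{A_z}(\ell^2W)}{I_{A_z}(W)}\Bigr|\leq\frac{1}{2(t+\real z)} .
\]
By~\eqref{eq:tame} and~\eqref{eq:Az} again, the function
\[
 \phi(z)=1-\frac{I_{A_z}(\lambda^2W)}{w\,I_{A_z}(W)}
\]
has positive real part. The Schwarz--Pick lemma gives $|\phi'(z)|\leq\real\phi(z)/(t+\real z)$. For both choices of $\widetilde W$, it follows that $I_{A_z}(\widetilde W)\neq0$ and $|\partial_z\log I_{A_z}(\widetilde W)|\leq\frac32(t+\real z)^{-1}$. Integrating along a geodesic, we obtain
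\begin{equation}\label{eq:harnack}
 e^{-3r(z)/2}\leq\Bigl|\frac{I_{A_z}(\widetilde W)}{I_A(\widetilde W)}\Bigr|\leq e^{3r(z)/2},
\end{equation}
where $r(z)$ is the distance from $0$ to $z$ in the hyperbolic metric $|dz|/(t+\real z)$.

For $z=-t/2-is$ we have
\[
 e^{r(z)}\leq2\cosh r(z)=2+\frac{|z|^2}{t(t+\real z)}\leq3\Bigl(1+\frac{|s|}{t}\Bigr)^2 ,
\]
and $e^{-z\ell^2/2}=e^{(t/2+is)u}$ with $u=\ell^2/2$. Since $3^{3/2}<6$, Fubini's theorem and~\eqref{eq:harnack} give
\[
 \bigl|I_A\bigl(R_k(\ell_k^2/2)\,\widetilde W\bigr)\bigr|\leq6\,[R_k]_{t_k}\,|I_A(\widetilde W)| .
\]
For $z=a$ we have $e^{r(z)}=1+a/t$, and hence
\[
 \bigl|I_A\bigl(e^{-a\ell_0^2/2}\,\widetilde W\bigr)\bigr|\geq(1+a/t_0)^{-3/2}\,|I_A(\widetilde W)|>0 .
\]
Since $|R_k(\ell_k^2/2)|\leq[R_k]_{t_k}e^{B'/4}$, we may integrate $P\widetilde W$ term by term. By~\eqref{eq:small}, the first term is larger in modulus than the sum of the others. This proves~\eqref{eq:goal}.
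\end{proof}

\subsection{Charged polymers}

Fix $k\in\{1,2\}$. A \emph{charged polymer model} is a countable set of polymers $\gamma$, each of which has
\begin{itemize}
\item a support $X_\gamma$, which is a non-empty connected set of plaquettes in $\Lambda_L$,
\item an integer size $s_\gamma\geq|X_\gamma|$,
\item a charge $\rho_\gamma\in\Omega^k$, supported within distance $C_0s_\gamma$ of $X_\gamma$, with $\|\rho_\gamma\|_1\leq C_0s_\gamma^2$, and
\item an activity $z_\gamma\in\mathbb C$.
\end{itemize}
We also require an involution of the polymers which changes the sign of $\rho_\gamma$ and preserves $X_\gamma$, $s_\gamma$ and $z_\gamma$. We write $\gamma\sim\gamma'$ if $X_\gamma\cup X_{\gamma'}$ is connected. For $x\in\Omega^k$, define
\[
 \Xi(x)=\sum_S\prod_{\gamma\in S}z_\gamma e^{i(\rho_\gamma,x)}\qquad\text{and}\qquad\|z\|=\max_p\sum_{\gamma\colon p\in X_\gamma}|z_\gamma|e^{2s_\gamma},
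\]
where $S$ ranges over the finite sets of pairwise unrelated polymers.

\begin{proposition}\label{prop:poly}
For each $b\in(0,1]$ there is $\varepsilon=\varepsilon(m,b)>0$ such that the following hold whenever $\|z\|\leq\varepsilon$.
\begin{enumerate}
\item We have $\Xi=e^V$, where $V$ is even and $|\partial_h^2V(x)|\leq|h|^2$ for all $x,h\in\Omega^k$. If the activities are real, then so is $V$.
\item Let $E$ be a subspace of $\Omega^k$, and let $W$ be $B$-tame on $E$ with $W(0)\neq0$. Then $\Xi W$ is $(B+b|x|^2)$-tame on $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
For small $\varepsilon$, we have $\sum_{\gamma'\sim\gamma}|z_{\gamma'}|e^{2s_{\gamma'}}\leq C\varepsilon|X_\gamma|\leq s_\gamma$. Hence Proposition~\ref{prop:kp} applies with $a_\gamma=s_\gamma$, both to the weights $z_\gamma e^{i(\rho_\gamma,x)}$ and to the weights $|z_\gamma|e^{s_\gamma}$. For a cluster $\mathcal C$, let $v_{\mathcal C}=\varphi(\mathcal C)\prod_{\gamma\in\mathcal C}z_\gamma$. Let $\rho_{\mathcal C}$ and $s_{\mathcal C}$ be the sums of the charges and sizes of its polymers, and let $X_{\mathcal C}$ be the union of their supports. We obtain $\Xi=e^V$, with
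\begin{equation}\label{eq:clusters}
 V(x)=\sum_{\mathcal C}v_{\mathcal C}\,e^{i(\rho_{\mathcal C},x)}\qquad\text{and}\qquad\sum_{\mathcal C\colon p\in X_{\mathcal C}}|v_{\mathcal C}|e^{s_{\mathcal C}}\leq\varepsilon\quad\text{for all }p.
\end{equation}

Order the plaquettes. Let $V_{p,n}$ be the part of $V$ which comes from the clusters with $s_{\mathcal C}=n$ for which $p$ is the first plaquette of $X_{\mathcal C}$. Using the involution, we can write $V_{p,n}=\sum v_{\mathcal C}\cos(\rho_{\mathcal C},x)$. In this sum, $\sum|v_{\mathcal C}|\leq\varepsilon e^{-n}$ and $|\rho_{\mathcal C}|\leq C_0n^2$, and all charges are supported in the set $\Lambda_{p,n}$ of cells within distance $Cn$ of $p$. Let $Q_{p,n}(x)$ be the sum of the squares of the coordinates of $x$ in $\Lambda_{p,n}$. Then $\sum_pQ_{p,n}(x)\leq Cn^m|x|^2$, and therefore
\[
 |\partial_h^2V|\leq\sum_{p,n}\varepsilon e^{-n}\,C_0^2n^4\,Q_{p,n}(h)\leq C\varepsilon|h|^2 .
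\]
This proves (i).

For (ii), choose $b_n=C^{-1}b\,n^{-m-2}\leq1$ with $C$ so large that $\sum_{p,n}b_nQ_{p,n}(x)\leq b|x|^2$. Expand the exponential, and write products of cosines as averages of cosines. This gives
\[
 e^{V_{p,n}(x)}=1+\sum_{j\geq1}w_j\cos(\rho_j,x),
\]
where each $\rho_j$ is supported in $\Lambda_{p,n}$. The weight $(1+|\rho|)^8$ is submultiplicative, so
\[
 \sum_j|w_j|(1+|\rho_j|)^8\leq\exp\bigl(C\varepsilon n^{16}e^{-n}\bigr)-1\leq C\varepsilon n^{16}e^{-n}.
\]
Let $\ell_j=(\rho_j,\cdot)$ and $t_j=b_n(1+|\rho_j|)^{-2}$. Then $t_j\ell_j^2\leq b_nQ_{p,n}$ and $\cos\ell_j=\mathsf c(\ell_j^2/2)$. By Lemma~\ref{lem:super},
\[
 \sum_j[w_j\mathsf c]_{t_j}\leq Cb_n^{-4}\sum_j|w_j|(1+|\rho_j|)^8\leq C\varepsilon\,b^{-4}\,n^{4m+24}e^{-n}.
\]
If $\varepsilon$ is small enough, this is less than $1/6$ for all $n$. Lemma~\ref{lem:step}, with $a=0$ and $\ell_0=0$, then shows that multiplication by $e^{V_{p,n}}$ preserves tameness and increases $B$ by $b_nQ_{p,n}$. Consequently, the product of $W$ and any finite number of these factors is $(B+b|x|^2)$-tame. By~\eqref{eq:clusters}, these products are uniformly bounded and converge to $\Xi W$. Lemma~\ref{lem:basic} completes the proof.
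\end{proof}

\section{The superfluid model ($K$ large)}\label{sec:sf}

In this section, we prove Theorem~\ref{thm:sf}. We fix a real point $(\beta_*,\kappa_*,K_*)\in\mathcal D_c\times[K_0,\infty)$, where $c<1$ and $K_0\geq10$ are chosen in Lemma~\ref{lem:sfpoly} below. We let $\beta$, $\kappa$ and $K$ be complex numbers within distance $c$ of $\beta_*$, $\kappa_*$ and $K_*$.

\subsection{A vortex representation}

Let $d^*$ be the adjoint of $d$ on the spaces $\Omega_0^k$, so that $\Delta=d^*d$ is the Dirichlet Laplacian on $\Omega_0^0$. Let $E$ be the orthogonal complement of $d\Omega^0_0$ in $\Omega^1_0$, and let $\Pi$ be the orthogonal projection onto $E$. For an interior vertex $y$, put $u_y=d\Delta^{-1}1_y$. Since $m\geq3$, we have $|u_y|^2=\Delta^{-1}(y,y)\leq C$.

A \emph{vortex configuration} is an integer valued $q\in\Omega^2_0$ with $dq=0$. For such $q$, we let $n_q\in\Omega_0^1$ be any integer valued solution of $dn_q=q$, and define
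\[
 Y(q)=\int\prod_ee^{\kappa\tau(W_e)}\prod_pe^{\beta\tau(\omega^{q(p)}W_p)}\,dW,\qquad W_e\in H .
\]

\begin{lemma}\label{lem:vortex}
There is $Z_0\neq0$ such that, for every choice of the forms $n_q$,
\begin{align*}
 Z^{\mathrm{sf}}_L&=Z_0\sum_qe^{-2\pi^2K|\Pi n_q|^2}\,Y(q),\\
 Z^{\mathrm{sf}}_L\,\langle\det\Phi_y\rangle_L&=Z_0\,e^{-|u_y|^2/2K}\sum_qe^{-2\pi i(n_q,u_y)}\,e^{-2\pi^2K|\Pi n_q|^2}\,Y(q).
\end{align*}
\end{lemma}

\begin{proof}
Write $\Phi_x=e^{i\theta_x/N}g_x$ with $\theta_x\in[0,2\pi)$ and $g_x\in H$. Under Haar measure, $\theta_x$ is uniform and $g_x$ is an independent Haar element. On the boundary, $\theta_x=0$. The variables $v$ in~\eqref{eq:h} are $v=d\theta+2\pi k$, with $k\in\Omega_0^1$ integer valued. For fixed $k$, change variables from $U_e$ to
\[
 W_e=e^{-iv_e/N}\Phi_x^{-1}U_e\Phi_y=\omega^{-k_e}g_x^{-1}U_eg_y .
\]
This preserves Haar measure, and $\tr U_p=\omega^{dk(p)}\tr W_p$. The integral over $U$ therefore equals $e^{-K|d\theta+2\pi k|^2/2}\,Y(dk)$.

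By Lemma~\ref{lem:fill}(iii), the forms $k$ with $dk=q$ are $k=n_q+d\lambda$, with $\lambda\in\Omega_0^0$ integer valued. The sum over $\lambda$ and the integral over $\theta$ combine to an integral over $\phi=\theta+2\pi\lambda\in\Omega_0^0$. Substituting $\phi=\phi'-2\pi\Delta^{-1}d^*n_q$ gives
\[
 |d\phi+2\pi n_q|^2=|d\phi'|^2+4\pi^2|\Pi n_q|^2\qquad\text{and}\qquad\det\Phi_y=e^{i\phi'_y}\,e^{-2\pi i(n_q,u_y)} .
\]
Both formulas follow by computing the Gaussian integral over $\phi'$.
\end{proof}

We next take a local self-energy out of the Coulomb energy. The operator $d^*d$ preserves $E$ and satisfies $0\leq d^*d\leq4m$. Hence $T=4\pi^2(1-d^*d/8m)$ satisfies $2\pi^2\leq T\leq4\pi^2$ on $E$. Define $A(x)=(K_*/K)\,(x,T^{-1}x)$ for $x\in E$. Since $\real(K_*/K)\geq9/10$, we have
\begin{equation}\label{eq:A}
 \real A>|x|^2/50 .
\end{equation}
The formula for the Fourier transform of a Gaussian gives, for all $n\in\Omega_0^1$,
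\begin{equation}\label{eq:sg}
 e^{-2\pi^2K|\Pi n|^2}=e^{-\pi^2K|dn|^2/4m}\;\frac{I_A\bigl(e^{i\sqrt{K_*}(n,\cdot)}\bigr)}{I_A(1)} .
\end{equation}

\subsection{A cluster expansion}

We expand the vortices and the gauge field together. For $r\in\Z$, define
\[
 f_p(r,W)=\exp\Bigl(\beta\tau(\omega^rW_p)-\beta_*\cos\frac{2\pi r}{N}+(\kappa-\kappa_*)\sum_{e\in E_p}\tau(W_e)\Bigr)-1 .
\]
Since $|\tau(\omega^rW_p)-\cos(2\pi r/N)|\leq D_p$, we have
\begin{equation}\label{eq:fp}
 |f_p|\leq e^{C(\beta_*D_p+c)}-1 .
\end{equation}

A polymer is a pair $\gamma=(X,q)$, where $X$ is a set of plaquettes and $q$ is a vortex configuration, such that $X_\gamma=X\cup\supp q$ is non-empty and connected. Let $n_\gamma$ be the solution of $dn_\gamma=q$ given by Lemma~\ref{lem:fill}(ii), chosen so that $n_{(X,-q)}=-n_{(X,q)}$. We set
\[
 s_\gamma=|X_\gamma|+\lceil\sqrt{K_*}\rceil\,\|q\|_1,\qquad\rho_\gamma=\sqrt{K_*}\,n_\gamma,
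\]
and
\[
 z_\gamma=e^{-\pi^2K|q|^2/4m}\prod_pe^{-\beta_*(1-\cos(2\pi q(p)/N))}\int\prod_{p\in X}f_p\bigl(q(p),W\bigr)\,d\nu_{\kappa_*}(W).
\]
The measure $\nu_{\kappa_*}$ is invariant under complex conjugation, and $f_p(r,\overline W)=f_p(-r,W)$. Hence $(X,q)\mapsto(X,-q)$ preserves $z_\gamma$, and we have a charged polymer model.

\begin{lemma}\label{lem:sfpoly}
If $c$ is small enough and $K_0$ is large enough, then $\|z\|\leq\varepsilon(m,1/50)$. Moreover, there is $Z_1\neq0$ such that
\begin{equation}\label{eq:sfrep}
 Z^{\mathrm{sf}}_L=Z_1\,I_A(\Xi)\qquad\text{and}\qquad Z^{\mathrm{sf}}_L\,\langle\det\Phi_y\rangle_L=Z_1\,e^{-|u_y|^2/2K}\,I_A\bigl(\Xi(\cdot-h_y)\bigr),
\end{equation}
where $h_y=2\pi u_y/\sqrt{K_*}$.
\end{lemma}

\begin{proof}
Let $\eta>0$. By~\eqref{eq:fp} and Lemma~\ref{lem:edge}, we have $|z_\gamma|\leq\eta^{|X|}e^{-\pi^2(K_*-1)|q|^2/4m}$ if $c$ is small. Each plaquette of $X_\gamma$ lies in $X$, in $\supp q$, or in both. Therefore
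\[
 \|z\|\leq\sum_{n\geq1}(Ce^2\eta')^n,\qquad\text{where}\quad\eta'=\eta+(1+\eta)\sum_{r\neq0}e^{-\pi^2(K_*-1)r^2/4m+2\lceil\sqrt{K_*}\rceil|r|}.
\]
The sum over $r$ tends to zero as $K_*\to\infty$. This proves the first claim.

For the second claim, note that up to a positive constant,
\[
 Y(q)=\prod_pe^{-\beta_*(1-\cos(2\pi q(p)/N))}\sum_X\int\prod_{p\in X}f_p\bigl(q(p),W\bigr)\,d\nu_{\kappa_*}(W).
\]
Split $X\cup\supp q$ into connected components. Any two faces of a 3-cell are adjacent, so the restriction of $q$ to each component is closed. The pairs $(X,q)$ thus correspond bijectively to the sets $S$ of pairwise unrelated polymers. Different components share no edges, so the integral factorizes. In the term of $S$, we use Lemma~\ref{lem:vortex} with $n_q=\sum_{\gamma\in S}n_\gamma$. This is allowed, because both $\Pi n_q$ and $e^{-2\pi i(n_q,u_y)}$ depend only on $q$, by Lemma~\ref{lem:fill}(iii). Inserting~\eqref{eq:sg} gives~\eqref{eq:sfrep}. All sums converge absolutely.
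\end{proof}

\subsection{Proof of Theorem~\ref{thm:sf}}

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
By Lemma~\ref{lem:basic}, Lemma~\ref{lem:sfpoly} and Proposition~\ref{prop:poly}(ii), the function $\Xi$ is $(|x|^2/50)$-tame on $E$. By~\eqref{eq:A} and~\eqref{eq:sfrep}, it follows that $Z^{\mathrm{sf}}_L\neq0$ on the polydisc of radius $c$ around $(\beta_*,\kappa_*,K_*)$, for every $L$.

For real parameters, the model is a finite range spin system with compact state spaces and positive continuous weights. Its pressure therefore exists, and the boundary condition changes $\log Z_L^{\mathrm{sf}}$ only by $O(L^{m-1})$. For complex parameters, $|Z_L^{\mathrm{sf}}|$ is bounded by its value at their real parts. Thus Lemma~\ref{lem:vitali} applies, and (i) follows.

For (ii), we may assume that $y$ is an interior vertex. Take $(\beta,\kappa,K)=(\beta_*,\kappa_*,K_*)$. Then $A$ and $V=\log\Xi$ are real and even. By Proposition~\ref{prop:poly}(i), we have $V(x+h_y)+V(x-h_y)\geq2V(x)-|h_y|^2$. Using the symmetry $x\mapsto-x$ and the convexity of the exponential function, we obtain
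\[
 I_A\bigl(\Xi(\cdot-h_y)\bigr)=\tfrac12I_A\bigl(e^{V(\cdot+h_y)}+e^{V(\cdot-h_y)}\bigr)\geq e^{-|h_y|^2/2}\,I_A(\Xi).
\]
By~\eqref{eq:sfrep}, this gives $\langle\det\Phi_y\rangle_L\geq\exp\bigl(-(\frac12+2\pi^2)|u_y|^2/K\bigr)\geq e^{-C/K}$.
\end{proof}

\section{The electroweak model ($\beta'$ large)}\label{sec:ew}

In this section, we prove Theorem~\ref{thm:ew}. We fix a real point $(\beta_*,\kappa_*,\beta'_*)\in\mathcal R$, where $c<1$ and $\beta_0'\geq10$ are chosen below. We let $\beta$, $\kappa$ and $\beta'$ be complex numbers within distance $c$ of $\beta_*$, $\kappa_*$ and $\beta_*'$. We put
\[
 g=(\beta_*')^{-1/2},\qquad x=d\alpha/g,\qquad E=d\Omega^1,\qquad A(x)=(\beta'/\beta'_*)\,|x|^2 .
\]
Then $\real A>|x|^2/2$, and $\alpha\mapsto x$ is a linear bijection from the gauge-fixed fields onto $E$.

\subsection{Existence of the pressure}

The field $\alpha$ is not compact, so we first check that the pressure exists.

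\begin{lemma}\label{lem:pressure}
For real $\beta,\kappa$ and $\beta'>0$, the sequence $|\Lambda_L|^{-1}\log Z_L^{\mathrm{ew}}$ has a finite limit. It is bounded from above, locally uniformly in the parameters.
\end{lemma}

\begin{proof}
Define the partition function $Z_Q$ in the same way for every rectangular box $Q$. Cut $Q$ into two boxes $Q'$ and $Q''$ by a hyperplane which crosses $r$ edges. As the spanning tree of $Q$, take spanning trees of $Q'$ and $Q''$ together with one crossing edge. The crossing edges and crossing plaquettes are the vertices and edges of a connected graph. Choose a spanning tree of this graph, rooted at the chosen crossing edge. Bound the Gaussian factors of the other crossing plaquettes by one, and bound the crossing terms with $\beta$ or $\kappa$ by constants. Now integrate over $\alpha$ on the crossing edges, starting from the leaves. Each integral gives $\sqrt{2\pi/\beta'}$, so
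\[
 \log Z_Q\leq\log Z_{Q'}+\log Z_{Q''}+C'r,
\]
where $C'$ is locally bounded in the parameters. Cutting down to single vertices gives the upper bound. Cutting a large cube into translates of $\Lambda_{L'}$ and a remainder gives
\[
 \limsup_{L\to\infty}|\Lambda_L|^{-1}\log Z^{\mathrm{ew}}_L\leq|\Lambda_{L'}|^{-1}\log Z^{\mathrm{ew}}_{L'}+O(1/L'),
\]
so the limit exists. Restricting all $\alpha_e$ to $[0,1]$ shows that it is finite.
\end{proof}

\subsection{A cluster expansion}

Change variables from $U_e$ to $W_e=\Phi_x^{-1}U_e\Phi_ye^{-i\alpha_e\sigma}\in SU(2)$. This preserves Haar measure, and $\tau(U_p)$ becomes
\[
 T_p(W,\alpha)=\tau(\widehat W_p),\qquad\text{where}\quad\widehat W_e=W_ee^{i\alpha_e\sigma}.
\]
Note that $T_p(1,\alpha)=\cos d\alpha(p)$. Define
\[
 f_p(W,\alpha)=\exp\Bigl(\beta T_p(W,\alpha)-\beta_*\cos d\alpha(p)+(\kappa-\kappa_*)\sum_{e\in E_p}\tau(W_e)\Bigr)-1,
\]
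and, for a connected set $X$ of plaquettes,
\[
 z_X(\alpha)=\int\prod_{p\in X}f_p(W,\alpha)\,d\nu_{\kappa_*}(W)=\sum_jz_{(X,j)}\,e^{i(j,\alpha)} .
\]
The Fourier series on the right runs over the integer valued 1-forms $j$ supported on the edges of $X$.

The function $z_X$ has two symmetries. First, replacing $\alpha$ by $\alpha+d\lambda$ has the same effect on $f_p$ as replacing each $W_e$, $e=(x,y)$, by $e^{i\lambda_x\sigma}W_ee^{-i\lambda_x\sigma}$. Second, replacing $\alpha$ by $-\alpha$ has the same effect as replacing $W$ by $\overline W$. Both substitutions preserve $\nu_{\kappa_*}$. Hence $z_{(X,j)}=0$ unless $\delta j=0$, and $z_{(X,-j)}=z_{(X,j)}$. For real parameters, $z_X$ is real and even, so its coefficients are real.

A polymer is now a pair $\gamma=(X,j)$ as above with $\delta j=0$. Let $n_\gamma$ be the solution of $\delta n_\gamma=j$ given by Lemma~\ref{lem:fill}(i), chosen so that $n_{(X,-j)}=-n_{(X,j)}$. We set
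\[
 X_\gamma=X,\qquad s_\gamma=|X|+\|j\|_1,\qquad\rho_\gamma=g\,n_\gamma .
\]
Since $g\leq1$, this is a charged polymer model, and $(j,\alpha)=(\rho_\gamma,x)$.

\begin{lemma}\label{lem:ewpoly}
If $c=c(m)$ is small enough, then $\|z\|\leq\varepsilon(m,1/4)$. Moreover, there is $Z_1>0$ such that
\begin{equation}\label{eq:ewrep}
 Z_L^{\mathrm{ew}}=Z_1\,I_A(\Xi W_0),\qquad\text{where}\quad W_0(x)=\prod_pe^{\beta_*(\cos(gx_p)-1)} .
\end{equation}
For real parameters, the law of $x$ has density proportional to $e^{-A/2}\,\Xi W_0$ on $E$.
\end{lemma}

\begin{proof}
For periodic functions of $\alpha$, consider the submultiplicative norm $\|f\|_*=\sum_j|\hat f(j)|e^{2\|j\|_1}$. The function $T_p(W,\cdot)$ is a trigonometric polynomial with at most $16$ terms, each with $\|j\|_1=4$. Its coefficients are bounded Lipschitz functions of the four matrices $W_e$. Hence $\|T_p\|_*\leq C$ and $\|T_p-\cos d\alpha(p)\|_*\leq CD_p$, and so $\|f_p\|_*\leq e^{C(\beta_*D_p+c)}-1$. Given $\eta>0$, Lemma~\ref{lem:edge} shows that $\|z_X\|_*\leq\eta^{|X|}$ if $c$ is small. Therefore $\|z\|\leq\sum_{n\geq1}(Ce^2\eta)^n$, which proves the first claim.

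For fixed $\alpha$, the integral over $U$ and $\Phi$ is a positive constant times $e^{-A(x)/2}\,W_0(x)\int\prod_p(1+f_p)\,d\nu_{\kappa_*}$. Expanding the product and factorizing over connected components shows that the last integral equals $\Xi(x)$.
\end{proof}

The factors of $W_0$ need not be close to one, since $\beta_*$ may be large. However, they are close to Gaussians.

\begin{lemma}\label{lem:W0}
If $\beta_0'=\beta_0'(M)$ is large enough, then $W_0$ is $(|x|^2/4)$-tame on $E$.
\end{lemma}

\begin{proof}
Let $a=\beta_*g^2\leq M$. The factor of $W_0$ at $p$ equals $e^{-ax_p^2/2}+R_{a,g}(x_p^2/2)$. By Lemma~\ref{lem:super}, we have $(1+4M)^{3/2}[R_{a,g}]_{1/4}<1/6$ if $\beta_0'$ is large. Starting from the constant $1$, apply Lemma~\ref{lem:step} once for each $p$, with $\ell_0=\ell_1=x_p$, $t_0=t_1=1/4$ and $B'=x_p^2/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ew}}

\begin{proof}[Proof of Theorem~\ref{thm:ew}]
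By Lemma~\ref{lem:ewpoly}, Lemma~\ref{lem:W0} and Proposition~\ref{prop:poly}(ii), the function $\Xi W_0$ is $(|x|^2/2)$-tame on $E$. Since $\real A>|x|^2/2$, it follows from~\eqref{eq:ewrep} that $Z_L^{\mathrm{ew}}\neq0$ on the polydisc of radius $c$ around $(\beta_*,\kappa_*,\beta_*')$, for every $L$. As before, $|Z_L^{\mathrm{ew}}|$ is bounded by its value at the real parts of the parameters. Lemmas~\ref{lem:pressure} and~\ref{lem:vitali} now give (i).

For (ii), take $(\beta,\kappa,\beta')=(\beta_*,\kappa_*,\beta'_*)$, so that $A=|x|^2$. By~\eqref{eq:tame},
\begin{equation}\label{eq:upper}
 \bigl\langle(x,h)^2\bigr\rangle_L\leq2|h|^2\qquad\text{for all }h\in\Omega^2 .
\end{equation}
The density of $x$ is proportional to $e^{-S}$, where $S(x)=|x|^2/2-\beta\sum_p\cos(gx_p)-V(x)$. By Proposition~\ref{prop:poly}(i), we have $\partial_h^2S\leq(M+2)|h|^2$. For $h\in E$, integration by parts gives $\langle(x,h)\,\partial_hS\rangle_L=|h|^2$ and $\langle(\partial_hS)^2\rangle_L=\langle\partial_h^2S\rangle_L$. By the Cauchy--Schwarz inequality,
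\begin{equation}\label{eq:lower}
 \bigl\langle(x,h)^2\bigr\rangle_L\geq\frac{|h|^2}{M+2}\qquad\text{for all }h\in E .
\end{equation}

Recall that $F=x/\sqrt{\beta'}$. Let $h$ be a finitely supported 2-form on $\Z^m$, and apply these bounds to its translates. Only $O(L^{m-1})$ of the translates are near the boundary of $\Lambda_L$, and by~\eqref{eq:upper} they do not contribute to the limit. From~\eqref{eq:upper} we get $0\leq\mathcal G\leq2/\beta'$. If $h$ is $d$ of a finitely supported form, then~\eqref{eq:lower} gives $(h,\mathcal Gh)\geq|h|^2/((M+2)\beta')$. If $h$ is $\delta$ of a finitely supported form, then $(h,\mathcal Gh)=0$, because $dF=0$. These two classes of forms are dense in the range and the kernel of $\mathcal P$, respectively. This proves~\eqref{eq:photon}.

Finally, $\mathcal G$ is translation invariant. Restrict $\mathcal G$ and $\mathcal P$ to the plaquettes parallel to $p$, say those in the coordinate directions $1$ and $2$. By~\eqref{eq:photon}, the Fourier transform of $\mathcal G$ lies almost everywhere between two positive multiples of that of $\mathcal P$, which is
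\[
 \frac{\sin^2(k_1/2)+\sin^2(k_2/2)}{\sum_{i=1}^m\sin^2(k_i/2)} .
\]
This function is continuous for $k\neq0$. It equals one on the first axis and zero on the third. Hence the Fourier transform of $\mathcal G$ cannot be continuous at $k=0$, and so $\sum_{p'}|\mathcal G(p,p')|=\infty$.
\end{proof}

\end{document}
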